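\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\def\M{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\ep{\epsilon}
\def\ov{\overline}
\def\wt{\widetilde}

\begin{document}
\title[Global existence for a chemotaxis model on a network]
{A short proof of global existence for a hyperbolic chemotaxis model on a network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guarguaglini and Natalini on global smooth solutions, for small data, to a hyperbolic-parabolic model of chemotaxis on a network. The solution is built on the whole time half-line by a single contraction, which rests on one linear energy inequality. Existence turns out to hold for all nonnegative symmetric transmission coefficients.
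\end{abstract}
\maketitle

\section{\bf Introduction}

This paper deals with a semilinear hyperbolic-parabolic model for cells that move along the fibers of a scaffold, guided by a chemical which they produce. On a single fiber the equations are
\[
u_t+\lambda v_x=0,\qquad v_t+\lambda u_x=u\phi_x-\beta v,\qquad \phi_t=D\phi_{xx}+au-b\phi .
\]
Here $u$ is the cell density, $\lambda v$ the cell flux and $\phi$ the concentration of the chemical. The fibers are the arcs of a graph, and at its nodes they are coupled by permeability conditions of Kedem--Katchalsky type \cite{KK}.

The system was studied on the line and on an interval in \cite{GMNR}, and numerically on networks in \cite{BNR}. Guarguaglini and Natalini \cite{GN} proved that on a network small data give global smooth solutions, under a nondegeneracy condition at the nodes. They first construct a local solution by nested fixed point arguments. They then continue it by means of eight a priori estimates and a lemma expressing the jumps of $u$ at a node through the fluxes. Guarguaglini treated the asymptotic behaviour \cite{G1} and nonhomogeneous boundary conditions \cite{G2}, the latter with no restriction on the ratio $a/b$. Both papers keep the scheme of \cite{GN} and its condition at the nodes. See also \cite{LMX}.

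Our aim is to prove the theorem of \cite{GN} with no local theory, no continuation argument and no analysis of jumps. Once the conserved masses are removed, the linear part of the system is invertible, so a solution is controlled by its time derivative. It is also strictly dissipative for an equivalent scalar product, which can be written down in one line. One energy inequality then bounds the time derivative for all times, and the quadratic term $u\phi_x$ is handled by the contraction principle.

Correcting the energy of a damped wave equation by a small cross term is a classical device \cite{HZ}. It is used on networks, with other coupling conditions, by Egger and Kugler \cite{EK}. Our correction is a variant of the one in \cite{EKL}, which is built from a time primitive of the solution; equivalent scalar products of this kind also appear in \cite{Ar}. We combine it with the known symmetry of damped wave operators for an indefinite product (see \cite{Ve}), which absorbs the terms at the nodes. The use of time differences and of the Lax--Milgram theorem follows \cite{GN}, and uniqueness is proved by Gronwall's lemma as in \cite{G2}. No result of these papers is assumed. Apart from elementary functional analysis, we only use the standard existence theorem for linear dissipative equations, recalled in Section 4.

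Section 2 describes the problem, and Section 3 puts the conditions at the nodes in weak form. Section 4 contains the linear estimate. In Section 5 we state and prove the global existence theorem.

\section{\bf Statement of the problem}

Let $G$ be a finite connected graph with oriented arcs $I_i$, $i\in\M=\{1,\dots,m\}$, each identified with a compact interval. Its vertices are the nodes $N_\nu$, $\nu\in\mathcal P$, and the external points, each of which lies on a single arc. The arcs meeting at $N_\nu$ are indexed by $\M^\nu$. We put $\theta_i^\nu=1$ if $I_i$ enters $N_\nu$ and $\theta_i^\nu=-1$ if it leaves $N_\nu$.

A function on the network is a family $f=(f_i)_{i\in\M}$. We write $L^2=\prod_iL^2(I_i)$ and $H^s=\prod_iH^s(I_i)$, with their Hilbert norms; no continuity is required at the nodes. The scalar product and the norm of $L^2$, and of its powers, are denoted by $(\cdot,\cdot)$ and $\|\cdot\|$.

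The system is
\begin{equation}\label{sys}
\left\{\begin{array}{l}
u_t+\lambda v_x=0,\\[2pt]
v_t+\lambda u_x=u\phi_x-\beta v,\\[2pt]
\phi_t=D\phi_{xx}+au-b\phi,
\end{array}\right.
\end{equation}
where on $I_i$ the coefficients are constants $\lambda_i,\beta_i,D_i,b_i>0$ and $a_i\ge0$. The boundary and transmission conditions are
\begin{gather}
v=0\ \text{ at external points},\qquad
\theta_i^\nu\lambda_iv_i(N_\nu)=\sum_{j\in\M^\nu}K^\nu_{ij}\,(u_i-u_j)(N_\nu),\label{TC}\\
\phi_x=0\ \text{ at external points},\qquad
-\theta_i^\nu D_i\phi_{ix}(N_\nu)=\sum_{j\in\M^\nu}\alpha^\nu_{ij}\,(\phi_i-\phi_j)(N_\nu),\label{KC}
\end{gather}
for $\nu\in\mathcal P$ and $i\in\M^\nu$, where $K^\nu_{ij}=K^\nu_{ji}\ge0$ and $\alpha^\nu_{ij}=\alpha^\nu_{ji}\ge0$. The initial data satisfy
\begin{equation}\label{data}
(u,v,\phi)(0)=(u_0,v_0,\phi_0)\in H^1\times H^1\times H^2,\quad\text{subject to \eqref{TC} and \eqref{KC}.}
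\end{equation}
By a solution on a time interval $\mathcal T=[0,T]$ or $\mathcal T=[0,+\infty)$ we mean a triple
\begin{equation}\label{class}
u,v\in C(\mathcal T;H^1)\cap C^1(\mathcal T;L^2),\qquad \phi\in C(\mathcal T;H^2)\cap C^1(\mathcal T;L^2)
\end{equation}
satisfying \eqref{sys}--\eqref{data}.

In \cite{GN} two further assumptions are made:
\begin{gather}
\text{for each $\nu\in\mathcal P$ there is $k\in\M^\nu$ with $K^\nu_{kj}>0$ for all $j\in\M^\nu\setminus\{k\}$,}\label{ND}\\
a_i/b_i=c\quad\text{for all } i\in\M .\label{ratio}
\end{gather}
The theorem proved there says that small data give a unique global solution, and that the quantity $F_T$ defined by
\begin{align*}
F_T^2={}&\sum_{i\in\M}\Big(\sup_{[0,T]}\|u_i\|_{H^1}^2+\sup_{[0,T]}\|v_i\|_{H^1}^2+\sup_{[0,T]}\|\phi_i\|_{H^2}^2\Big)\\
&+\int_0^T\big(\|u_x\|^2+\|v\|_{H^1}^2+\|v_t\|^2+\|\phi_x\|_{H^1}^2+\|\phi_{xt}\|^2\big)\,dt
\end{align*}
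is bounded uniformly in $T$. We recover this in Theorem \ref{main}, where \eqref{ND} and \eqref{ratio} are needed only for the time integral in $F_T$.

Throughout, $C$ denotes positive constants that depend only on the graph and the coefficients.

\section{\bf Transmission conditions}

On $H^1$ we consider the continuous, symmetric, nonnegative form
\begin{align*}
\kappa(u,\zeta)&=\sum_{\nu\in\mathcal P}\sum_{i,j\in\M^\nu}K^\nu_{ij}\,(u_i-u_j)(N_\nu)\,\zeta_i(N_\nu)\\
&=\frac12\sum_{\nu\in\mathcal P}\sum_{i,j\in\M^\nu}K^\nu_{ij}\,(u_i-u_j)(N_\nu)\,(\zeta_i-\zeta_j)(N_\nu),
\end{align*}
and the form $\alpha(\phi,\zeta)$ defined in the same way from the $\alpha^\nu_{ij}$. For $u,v\in H^1$ and $\phi\in H^2$, conditions \eqref{TC} and \eqref{KC} are equivalent, respectively, to
\begin{align}
(\lambda v_x,\zeta)+(\lambda v,\zeta_x)&=\kappa(u,\zeta)\qquad\text{for all }\zeta\in H^1,\label{G1}\\
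-(D\phi_{xx},\zeta)-(D\phi_x,\zeta_x)&=\alpha(\phi,\zeta)\qquad\text{for all }\zeta\in H^1.\label{G2}
\end{align}
Indeed, the left-hand sides are the sums of the boundary terms of $\lambda v\zeta$ and $-D\phi_x\zeta$, and the end values of $\zeta$ are arbitrary.

Let $S$ be the space of the functions $\zeta$ that are constant on each arc and satisfy $\zeta_i=\zeta_j$ whenever $K^\nu_{ij}>0$ for some $\nu$. Thus $S$ consists of the $\zeta\in H^1$ with $\zeta_x=0$ and $\kappa(\zeta,\zeta)=0$, and $\kappa(\cdot,\zeta)=0$ for $\zeta\in S$. Since $G$ is connected, under \eqref{ND} the space $S$ contains only the constants. Let $L^2_0$ be the orthogonal complement of $S$ in $L^2$. Taking $\zeta\in S$ in \eqref{G1} gives
\begin{equation}\label{mass}
\lambda v_x\in L^2_0\qquad\text{whenever $(u,v)$ satisfies \eqref{TC}},
\end{equation}
which expresses the conservation of mass. On $L^2_0$ a Poincar\'e inequality holds.

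\begin{lemma}\label{poinc}
For all $\zeta\in H^1\cap L^2_0$ we have $\|\zeta\|_{H^1}^2\le C\big(\|\zeta_x\|^2+\kappa(\zeta,\zeta)\big)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of unit vectors in $H^1\cap L^2_0$ along which $\|\zeta_x\|^2+\kappa(\zeta,\zeta)$ tends to zero. By Rellich's theorem a subsequence converges in $L^2$, and hence in $H^1$. Its limit is a unit vector in $S\cap L^2_0=\{0\}$, which is absurd.
\end{proof}

\section{\bf The linear problem}

We write $U=(u,v)$ and $W=(u,v,\phi)$, and introduce the operators
\begin{align*}
AU&=(-\lambda v_x,\,-\lambda u_x-\beta v), & \mathcal D(A)&=\{U\in H^1\times H^1:\eqref{TC}\text{ holds}\},\\
B\phi&=D\phi_{xx}-b\phi, & \mathcal D(B)&=\{\phi\in H^2:\eqref{KC}\text{ holds}\},\\
\cL W&=(AU,\,B\phi+au), & X&=\mathcal D(A)\times\mathcal D(B).
\end{align*}
The domains are Hilbert spaces with the indicated Sobolev norms. We also set
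\[
H=(L^2)^3,\qquad V=L^2\times L^2\times H^1,\qquad H_0=L^2_0\times L^2\times L^2,\qquad X_0=X\cap H_0 .
\]
By \eqref{mass}, $\cL$ maps $X$ continuously into $H_0$. Let $A_0$ be the restriction of $A$ to the pairs with $u\in L^2_0$.

\begin{lemma}\label{inv}
The maps $A_0:\mathcal D(A_0)\to L^2_0\times L^2$, $B:\mathcal D(B)\to L^2$ and $\cL:X_0\to H_0$ are isomorphisms.
\end{lemma}

\begin{proof}
The maps are bounded and $\cL$ is triangular, so it is enough to show that $A_0$ and $B$ are bijective. Let $(g,h)\in L^2_0\times L^2$. The equation $-AU=(g,h)$ means $\lambda v_x=g$ and $v=(h-\lambda u_x)/\beta$. With these relations, \eqref{G1} becomes
\begin{equation}\label{weak}
(\lambda^2\beta^{-1}u_x,\zeta_x)+\kappa(u,\zeta)=(g,\zeta)+(\lambda\beta^{-1}h,\zeta_x)\qquad\text{for all }\zeta\in H^1.
\end{equation}
Conversely, let $u\in H^1$ satisfy \eqref{weak} and put $v=(h-\lambda u_x)/\beta$. Test functions supported inside the arcs give $v\in H^1$ and $\lambda v_x=g$, and then \eqref{weak} is \eqref{G1}. Both sides of \eqref{weak} vanish for $\zeta\in S$, so only $\zeta\in H^1\cap L^2_0$ need be considered. By Lemma \ref{poinc} and the Lax--Milgram theorem, there is exactly one solution $u\in H^1\cap L^2_0$.

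In the same way, by \eqref{G2}, the equation $-B\phi=g$ with $g\in L^2$ is equivalent to the coercive problem $(D\phi_x,\zeta_x)+(b\phi,\zeta)+\alpha(\phi,\zeta)=(g,\zeta)$ in $H^1$.
\end{proof}

The next lemma is the key point. The friction acts only on $v$, but a small change of scalar product makes it act on $u$ too.

\begin{lemma}\label{key}
There are $\delta>0$ and a scalar product $[\cdot,\cdot]$ on $H_0$, equivalent to the usual one, such that
\[
[\cL W,W]\le-\delta\|W\|_V^2\qquad\text{for all }W\in X_0 .
\]
\end{lemma}

\begin{proof}
Let $J(u,v)=(u,-v)$. For $U,\wt U\in\mathcal D(A)$, identity \eqref{G1} gives
\begin{gather*}
(AU,U)=-(\beta v,v)-\kappa(u,u),\\
(JU,A\wt U)=(\lambda u_x,\wt v)+(\lambda\wt u_x,v)+(\beta v,\wt v)-\kappa(u,\wt u).
\end{gather*}
The last expression is symmetric in $U$ and $\wt U$. Hence the bounded operator $Q=JA_0^{-1}$ on $L^2_0\times L^2$ is symmetric. Moreover,
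\[
(QAU,U)=(JU,U)=\|u\|^2-\|v\|^2\qquad\text{for }U\in\mathcal D(A_0).
\]
Fix $\sigma>0$ with $2\sigma\|Q\|\le1$ and $2\sigma\le\min_i\beta_i$. For any $\eta>0$,
\[
[W,\wt W]=(U-\sigma QU,\wt U)+\eta\,(\phi,\wt\phi)
\]
is an equivalent scalar product on $H_0$. For $W\in X_0$ we have
\[
(AU-\sigma QAU,U)\le-2\sigma\|v\|^2-\sigma\big(\|u\|^2-\|v\|^2\big)=-\sigma\|U\|^2 .
\]
By \eqref{G2} and Young's inequality, with $\gamma=\frac12\min_i\min\{D_i,b_i\}$,
\[
(B\phi+au,\phi)\le-2\gamma\|\phi\|_{H^1}^2+(au,\phi)\le-\gamma\|\phi\|_{H^1}^2+C\|u\|^2 .
\]
It remains to choose $\eta$ with $\eta C\le\sigma/2$.
\end{proof}

We now turn to the linear problem with a given force $f$,
\begin{equation}\label{lin}
W'=\cL W+(0,f,0),\qquad W(0)=W_0\in X,
\end{equation}
whose solutions are sought in $C(\mathcal T;X)\cap C^1(\mathcal T;H)$. The right-hand side belongs to $H_0$, so $W(t)-W(s)\in X_0$ for all $t,s$. If a solution takes its values in $X_0$, Lemma \ref{key} gives
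\begin{equation}\label{energy}
\frac{d}{dt}[W,W]+2\delta\|W\|_V^2\le C\|f\|\,\|W\| .
\end{equation}
This is the only energy inequality we shall use.

To the datum $W_0$ we associate the state
\[
\ov W=(\ov u,0,\ov\phi),\qquad \ov u=\text{orthogonal projection of $u_0$ on $S$},\qquad\ov\phi=-B^{-1}(a\ov u).
\]
Then $\ov W\in X$, $\cL\ov W=0$, $W_0-\ov W\in X_0$ and $\|\ov W\|_X\le C\|W_0\|_X$.

Let $Z$ and $Y$ be the Banach spaces of the continuous functions on $[0,+\infty)$, with values in $X$ and in $L^2$ respectively, for which the following norms are finite:
\[
\|W\|_Z=\sup_{t\ge0}\|W(t)\|_X+\|W'\|_{L^2((0,\infty);V)},\qquad
\|f\|_Y=\sup_{t\ge0}\|f(t)\|+\|f'\|_{L^2((0,\infty);L^2)} .
\]

We recall the standard existence theorem (see \cite[Chapters 2--4]{CH}, in particular Proposition 4.1.6). {\it Let $\Lambda$ be a linear operator in a real Hilbert space $E$, with $\langle\Lambda y,y\rangle\le0$ on $\mathcal D(\Lambda)$ and $\mu-\Lambda$ onto for some $\mu>0$. If $y_0\in\mathcal D(\Lambda)$ and $g\in W^{1,1}((0,T);E)$ for all $T$, then the problem $y'=\Lambda y+g$, $y(0)=y_0$ has a unique solution in $C([0,+\infty);\mathcal D(\Lambda))\cap C^1([0,+\infty);E)$, where $\mathcal D(\Lambda)$ carries the graph norm.}

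\begin{prop}\label{linear}
For $W_0\in X$ and $f\in Y$, problem \eqref{lin} has a unique solution on $[0,+\infty)$. It satisfies
\begin{gather}
\|W(t)-\ov W\|_X\le C\big(\|W'(t)\|+\|f(t)\|\big)\qquad\text{for all }t\ge0,\label{stat}\\
\|W\|_Z\le C\big(\|W_0\|_X+\|f\|_Y\big).\label{est}
\end{gather}
\end{prop}

\begin{proof}
Consider $\cL$ as an operator in $(H_0,[\cdot,\cdot])$ with domain $X_0$. It is dissipative by Lemma \ref{key}. By Lemma \ref{inv}, its graph norm is equivalent to the norm of $X$, and $\mu-\cL=(\mu\cL^{-1}-I)\cL$ is onto for small $\mu>0$. The theorem just recalled, applied to $W-\ov W$, gives existence and uniqueness. Since $\cL(W-\ov W)=W'-(0,f,0)$, Lemma \ref{inv} also gives \eqref{stat}.

For $h>0$ put $W^h(t)=(W(t+h)-W(t))/h$, and define $f^h$ likewise. The function $W^h$ takes its values in $X_0$ and solves the equation in \eqref{lin} with force $f^h$. Moreover $\int_0^\infty\|f^h\|^2dt\le\int_0^\infty\|f'\|^2dt$. We apply \eqref{energy} to $W^h$, use Young's inequality and integrate:
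\[
\sup_{t\ge0}\|W^h(t)\|^2+\int_0^\infty\|W^h\|_V^2\,dt\le C\Big(\|W^h(0)\|^2+\int_0^\infty\|f'\|^2dt\Big).
\]
As $h\to0$, $W^h\to W'$ in $H$ locally uniformly in time and, by this bound, weakly in $L^2((0,\infty);V)$. Since $W'(0)=\cL W_0+(0,f(0),0)$, we obtain
\[
\sup_{t\ge0}\|W'(t)\|+\|W'\|_{L^2((0,\infty);V)}\le C\big(\|W_0\|_X+\|f\|_Y\big).
\]
Together with \eqref{stat}, this proves \eqref{est}.
\end{proof}

\section{\bf Global existence}

Problem \eqref{sys}--\eqref{class} is problem \eqref{lin} with $f=u\phi_x$. For $W,\wt W\in Z$, the embedding $H^1\subset L^\infty$ shows that $u$ and $\wt\phi_x$ are uniformly bounded by $C\|W\|_Z$ and $C\|\wt W\|_Z$. Their time derivatives obey the same bounds in $L^2((0,\infty);L^2)$. The product rule $(u\wt\phi_x)_t=u_t\wt\phi_x+u\wt\phi_{xt}$ therefore gives
\begin{equation}\label{prod}
\|u\wt\phi_x\|_Y\le C\|W\|_Z\|\wt W\|_Z .
\end{equation}

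\begin{theo}[Global existence]\label{main}
There is $\ep_0>0$ such that the following holds for all data $W_0=(u_0,v_0,\phi_0)$ as in \eqref{data} with $\ep:=\|W_0\|_{H^1\times H^1\times H^2}\le\ep_0$.
\begin{enumerate}
\item[(i)] Problem \eqref{sys}--\eqref{data} has a unique solution $W=(u,v,\phi)$ on $[0,+\infty)$ in the class \eqref{class}. It satisfies $\|W\|_Z\le C\ep$; in particular $\phi\in H^1((0,T);H^1)$ for every $T$.
\item[(ii)] If \eqref{ND} and \eqref{ratio} hold, then $F_T\le C\ep$ for every $T$. Moreover $\phi-c\,\ov u\in H^1((0,+\infty);H^1)$, where $\ov u$ is the mean value of $u_0$ on the network.
\end{enumerate}
\end{theo}

\begin{proof}
{\it Existence.} For $W\in Z$, let $\Phi(W)$ be the solution of \eqref{lin} with datum $W_0$ and force $u\phi_x$. We have
\begin{equation}\label{diff}
u\phi_x-\wt u\wt\phi_x=(u-\wt u)\phi_x+\wt u(\phi-\wt\phi)_x .
\end{equation}
By linearity, \eqref{est} and \eqref{prod}, there is a constant $C_1$ such that
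\begin{gather*}
\|\Phi(W)\|_Z\le C_1\big(\ep+\|W\|_Z^2\big),\\
\|\Phi(W)-\Phi(\wt W)\|_Z\le C_1\big(\|W\|_Z+\|\wt W\|_Z\big)\|W-\wt W\|_Z .
\end{gather*}
If $8C_1^2\ep\le1$, then $\Phi$ maps the closed ball of radius $2C_1\ep$ in $Z$ into itself, with Lipschitz constant at most $1/2$. Its fixed point is a global solution. It belongs to the class \eqref{class} by Proposition \ref{linear}.

{\it Uniqueness.} Let $W$ and $\wt W$ be two solutions on $[0,T]$, of any size, with the same data. Their difference $P$ takes its values in $X_0$ and solves \eqref{lin} with zero datum and force \eqref{diff}. Since $\phi_x$ and $\wt u$ are bounded on $[0,T]$, the norm of this force is at most $M\|P\|_V$ for some $M$. By \eqref{energy} and Young's inequality, $\frac{d}{dt}[P,P]\le CM^2[P,P]$. Hence $P=0$, and (i) is proved.

{\it Proof of} (ii). By \eqref{ND}, $S$ consists of the constants, so the projection $\ov u$ is the mean value of $u_0$. By \eqref{ratio}, $B(c\,\ov u)=-a\ov u$, so $\ov W=(\ov u,0,c\,\ov u)$ is constant. Consequently
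\[
\|u\phi_x\|=\|u\,(\phi-\ov\phi)_x\|\le C\ep\,\|W-\ov W\|_X .
\]
If $\ep_0$ is small enough, this term can be absorbed in \eqref{stat}, which becomes
\begin{equation}\label{last}
\|W(t)-\ov W\|_X\le C\|W'(t)\| .
\end{equation}
It follows from (i) that
\[
\sup_{t\ge0}\|W(t)\|_X^2+\int_0^\infty\big(\|W-\ov W\|_X^2+\|W'\|_V^2\big)\,dt\le C\ep^2 .
\]
Since $\ov W$ is constant and its second component is zero, the left-hand side controls every term of $F_T^2$. It also controls the squared norm of $\phi-c\,\ov u$ in $H^1((0,+\infty);H^1)$.
\end{proof}

\begin{rema}\rm
Two points in the wording of the arXiv version of \cite{GN} need interpretation. First, the conclusion there reads $\phi\in H^1((0,+\infty);H^1)$. By (ii), this is literally true exactly when $c\,\ov u=0$; the constant solutions $(\ov u,0,c\,\ov u)$ already show that it fails otherwise. It must be understood locally in time, or after subtracting the constant, and Theorem \ref{main} gives both forms. Second, the speeds are introduced there as $\lambda_i\ge0$, but they must be positive, as they are in \cite{G1,G2}. If $\lambda_i=0$, then $u_i$ does not depend on time, and $F_T$ is unbounded as soon as $u_0$ is not constant on $I_i$.
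\end{rema}

\begin{rema}\rm
The same inequality gives a rate of convergence. By \eqref{diff} and (i), the force $f=u\phi_x$ satisfies $\|f^h\|\le C\ep\|W^h\|_V$. For small $\ep_0$, \eqref{energy} then yields $\frac d{dt}[W^h,W^h]\le-2\omega[W^h,W^h]$, with $\omega>0$ depending only on the graph and the coefficients. Letting $h\to0$ we find $\|W'(t)\|\le C\ep e^{-\omega t}$. In case (ii), \eqref{last} shows that $W(t)$ tends to $(\ov u,0,c\,\ov u)$ exponentially in $H^1\times H^1\times H^2$.
\end{rema}

\end{document}
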